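\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\vecS}{\operatorname{vec}_{\mathcal S}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A short proof of the asymptotic normality of wavelet eigenvalue estimators for operator fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Operator fractional Brownian motion (OFBM) is a Gaussian vector process whose scaling is governed by a Hurst matrix. Abry and Didier showed that, in dimension two, the log-eigenvalues of the sample wavelet variance give consistent and asymptotically normal estimators of the eigenvalues of this matrix. We give a short, self-contained proof of their theorem, including its covariance formula. At fixed scales, one operator norm bound replaces all estimates on the decay of correlations. At coarse scales, the ratio of the two power laws is treated as a variable of a smooth function, and the theorem becomes one application of the delta method. Time reversibility and wavelet regularity are not needed. The corresponding results for eigenvectors, higher dimension and discrete observations follow in a few lines each.
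\end{abstract}

\section{Introduction}

An operator fractional Brownian motion (OFBM) is a proper $\bbR^n$-valued Gaussian process $B_H$ with stationary increments such that, for some matrix $H$,
\begin{equation}\label{e:oss}
\{B_H(ct)\}_{t\in\bbR}\stackrel{\mathcal L}{=}\{c^HB_H(t)\}_{t\in\bbR},\qquad c>0,
\end{equation}
where $c^H=\exp(H\log c)$. When $H$ is not diagonal, a coordinate of $B_H$ typically mixes several power laws, and the largest exponent hides the others. Abry and Didier (2018a), henceforth AD, found that the eigenvalues of the sample wavelet variance separate these power laws. Their main result (AD, Theorem 4.1) is the consistency and joint asymptotic normality of the resulting estimators for $n=2$. In this paper, we give a simpler proof of that result.

The proof in AD has two stages. The first is a central limit theorem at fixed scales. It rests on a power series for the covariance of distant wavelet coefficients, bounds on all derivatives of $x^H\Sigma x^{H^*}$, a count of lattice points, and row sum estimates. The second stage expands the closed form eigenvalues and controls the remainders one at a time. Later work generalized the second stage. Abry and Didier (2018b) treat every $n$ by first proving the convergence of the eigenvectors and of their rescaled coordinates, and then expanding the log-eigenvalues. Abry et al.\ (2024) develop that method in high dimensions, and Lucas et al.\ (2023) adapt it to a bias-corrected estimator. For the fixed scale theorem, Abry and Didier (2018b) and Lucas et al.\ (2023) rely on AD.

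We shorten both stages. For the first, Parseval's identity shows that the covariance matrices of the wavelet coefficients are bounded in operator norm. This fact is used twice: it makes the covariances square summable, which gives the limiting variance, and it gives normality. No pointwise decay is required.

For the second, let $H=P\diag(h_1,h_2)P^{-1}$ with $h_1<h_2$. The sample wavelet variance at a scale of order $a$ has the form
\[
a^{2h_2}\,P\begin{pmatrix}\eps&0\\0&1\end{pmatrix}\widehat B\begin{pmatrix}\eps&0\\0&1\end{pmatrix}P^*,\qquad \eps=a^{h_1-h_2}\to0,
\]
where $\widehat B$ is asymptotically normal. At $\eps=0$, the matrix multiplying $a^{2h_2}$ has rank one. Its top eigenvalue is therefore simple, and so is a smooth function of $(\eps,\widehat B)$ \emph{across} $\eps=0$. The other eigenvalue is the determinant divided by the top one. The delta method now applies, with no remainders to estimate and no eigenvectors to follow.

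The ingredients have earlier sources. The reduction to $\widehat B$, and the leading order behavior of the two eigenvalues, are due to AD. Diagonalizing a Gaussian quadratic form is the classical route to normality in this field (Istas and Lang (1997), Bardet (2000), AD). Controlling wavelet coefficients through a bounded spectral density is the approach of Moulines et al.\ (2007, 2008) in the univariate case. The delta method with a moving parameter is standard (van der Vaart (1998), Chapter 3). Eigenvalues of deterministic graded matrices are studied in Stewart and Zhang (1991) and Usevich and Barthelm\'e (2024), and separating growth rates by exterior powers, which we do for $n>2$, is familiar from ergodic theory (Raghunathan (1979)). Our contribution is the proof assembled from these ideas. It uses no lemma of AD or of its successors.

The paper is organized as follows. Section \ref{s:notation} fixes the framework. Section \ref{s:wavelet} states the results at fixed scales, which are proved in Appendix \ref{s:proofs}. The main theorem is stated and proved in Section \ref{s:eigenvalues}; these parts make up the whole proof. The rest of Section \ref{s:estimation} treats eigenvectors and general $n$, and Section \ref{s:open} describes the limits of the method. Appendix \ref{s:discrete} covers discrete observations. Result numbers in AD refer to the arXiv version.

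\section{Notation and assumptions}\label{s:notation}

We write $*$ for conjugate transposition, $\|\cdot\|$ for the Euclidean norm and its operator norm, and $C$ for a constant that may vary. The space of real symmetric $n\times n$ matrices is $\mathcal S(n)$. For $S\in\mathcal S(n)$, the eigenvalues are $\lambda_1(S)\le\dots\le\lambda_n(S)$, and the column $\vecS S$ lists the upper triangular entries row by row. Thus $\vecS S=(s_{11},s_{12},s_{22})^*$ when $n=2$.

\medskip
\noindent{\sc Assumption (W)}: $\psi$ is a nonzero real function in $L^1(\bbR)$, and
\[
\int_\bbR t^2|\psi(t)|\,dt<\infty,\qquad \int_\bbR\psi(t)\,dt=\int_\bbR t\psi(t)\,dt=0 .
\]

\noindent{\sc Assumption (OFBM1)}: the eigenvalues of $H$ have real parts in $(0,1)$.
\medskip

Under (OFBM1), $B_H$ is centered, and its harmonizable representation (Didier and Pipiras (2011)), which is also the starting point of AD, states that
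\begin{equation}\label{e:cov}
EB_H(t)B_H(u)^*=\int_\bbR(e^{itx}-1)(e^{-iux}-1)f(x)\,dx .
\end{equation}
Here $f(x)=\overline{f(-x)}=x^{-1}x^{-H}AA^*x^{-H^*}$ for $x>0$, and $A$ is a complex matrix.

\medskip
\noindent{\sc Assumption (OFBM2)}: $\Re(AA^*)$ is nonsingular.

\medskip
\noindent{\sc Assumption (OFBM3)}: $H=PJP^{-1}$, where $J=\diag(h_1,\dots,h_n)$, $0<h_1<\dots<h_n<1$, and $P=(p_{il})$ is a real invertible matrix with unit columns $p_1,\dots,p_n$.
\medskip

Assumptions (W), (OFBM1) and (OFBM2) hold throughout, while (OFBM3) is only used from Section \ref{s:estimation} on. All four follow from the hypotheses of AD, Theorem 4.1. We do not need the further hypotheses made there that $\psi$ has compact support, that its Fourier transform decays at a given rate, or that $\Im(AA^*)=0$ (time reversibility).

\section{Wavelet analysis}\label{s:wavelet}

\subsection{Basic properties}

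For $s>0$ and $k\in\bbZ$, the normalized wavelet coefficient is the mean square integral
\[
D(s,k)=\int_\bbR\psi(t)B_H(s(t+k))\,dt .
\]
When the scale $s$ and the sample size $\nu\ge s$ are powers of $2$, the sample wavelet variance is
\[
W_\nu(s)=\frac s\nu\sum_{k=1}^{\nu/s}D(s,k)D(s,k)^* .
\]
Put $\widehat\psi(x)=\int e^{itx}\psi(t)\,dt$.

\begin{proposition}\label{p:basic}
The coefficients $D(s,k)$ form a well-defined centered Gaussian family, and:
\begin{itemize}
\item[(P1)] $ED(s,k)D(s',k')^*=\int_\bbR e^{i(sk-s'k')x}\,\widehat\psi(sx)\overline{\widehat\psi(s'x)}f(x)\,dx$;
\item[(P2)] $\{D(as,k)\}_{s,k}\stackrel{\mathcal L}{=}\{a^HD(s,k)\}_{s,k}$ for every $a>0$;
\item[(P3)] $EW(s):=EW_\nu(s)$ does not depend on $\nu$ and is positive definite.
\end{itemize}
\end{proposition}

From now on, fix octaves $0\le j_1<\dots<j_m$. The indices $j,j'$ range over these values. For $j\le j'$, put $\Omega_{jj'}(z)=ED(2^j,z)D(2^{j'},0)^*$, $z\in\bbZ$. The following bound is all that we need to know about dependence.

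\begin{proposition}\label{p:bound}
There is a constant $C$ such that the covariance matrix $\Gamma$ of any finite subfamily of $\{D(2^j,k)\}_{j,k}$ satisfies $\|\Gamma\|\le C$. In particular, $\sum_{z\in\bbZ}\|\Omega_{jj'}(z)\|^2<\infty$.
\end{proposition}

\subsection{Asymptotics at fixed scales}

\begin{theorem}\label{t:fixed}
Let $K_j=\nu/2^j$ and $Z_{\nu,j}=\sqrt{K_j}\,\{W_\nu(2^j)-EW(2^j)\}$. As $\nu\to\infty$, the covariance matrix of $(\vecS Z_{\nu,j})_j$ converges to a matrix $F$, and
\[
(\vecS Z_{\nu,j})_j\stackrel d\to\mathcal N(0,F).
\]
The matrix $F$ is determined by the following limits, for $S,S'\in\mathcal S(n)$ and $j\le j'$:
\begin{equation}\label{e:F}
\Cov\big(\tr(SZ_{\nu,j}),\tr(S'Z_{\nu,j'})\big)\to 2^{1-(j'-j)/2}\sum_{z\in\bbZ}\tr\big(S\,\Omega_{jj'}(z)\,S'\,\Omega_{jj'}(z)^*\big).
\end{equation}
\end{theorem}

The matrix $F$ of AD (Proposition 3.3 and Theorem 3.1) is the limit of the same covariance matrices, so the two coincide.

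\section{The wavelet eigenstructure estimators}\label{s:estimation}

Assume (OFBM3), and let $a=a(\nu)$ be a power of $2$ such that
\begin{equation}\label{e:a}
a\to\infty,\qquad \nu/a\to\infty .
\end{equation}
AD assume $a/\nu+\nu/a^{1+2h_1}\to0$, which implies \eqref{e:a}. Put $K_{a,j}=\nu/(a2^j)$ and
\[
\widehat B_j=a^{-J}P^{-1}W_\nu(a2^j)(P^*)^{-1}a^{-J},\qquad B_j=P^{-1}EW(2^j)(P^*)^{-1}.
\]
Each $B_j$ is positive definite by (P3). By (P2), the family $(\widehat B_j)_j$ has the law of $\big(P^{-1}W_{\nu/a}(2^j)(P^*)^{-1}\big)_j$. Hence
\begin{equation}\label{e:factor}
W_\nu(a2^j)=Pa^J\widehat B_ja^JP^*,\qquad EW(a2^j)=Pa^JB_ja^JP^*,
\end{equation}
and Theorem \ref{t:fixed}, with sample size $\nu/a$, gives
\begin{equation}\label{e:B}
\Big(\sqrt{K_{a,j}}\,\vecS(\widehat B_j-B_j)\Big)_j\stackrel d\to\mathcal N(0,\Sigma_B).
\end{equation}
Here $\Sigma_B=\diag(\mathcal P,\dots,\mathcal P)\,F\diag(\mathcal P,\dots,\mathcal P)^*$, where $\mathcal P$ is the matrix of the linear map $S\mapsto P^{-1}S(P^*)^{-1}$ in the coordinates $\vecS$.

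In what follows, $\nabla$ is the row gradient with respect to $\vecS B$. Statistics are given an arbitrary value wherever they are undefined; the proofs show that this has probability tending to zero.

\begin{lemma}\label{l:delta}
Let $g(\eps,B)$ be a real $C^1$ function near $(0,B_j)\in\bbR^d\times\mathcal S(n)$, and let $\eps=\eps(\nu)\to0$. Then $g(\eps,\widehat B_j)\stackrel P\to g(0,B_j)$, and
\[
\sqrt{K_{a,j}}\,\{g(\eps,\widehat B_j)-g(\eps,B_j)\}=\nabla g(0,B_j)\sqrt{K_{a,j}}\,\vecS(\widehat B_j-B_j)+o_P(1).
\]
\end{lemma}

\begin{proof}
By \eqref{e:B}, $\widehat B_j\stackrel P\to B_j$, which gives the first claim. With probability tending to one, the difference in braces equals
\[
\int_0^1\nabla g\big(\eps,B_j+t(\widehat B_j-B_j)\big)\,dt\;\vecS(\widehat B_j-B_j).
\]
The integral tends in probability to $\nabla g(0,B_j)$ by continuity, and $\sqrt{K_{a,j}}(\widehat B_j-B_j)=O_P(1)$.
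\end{proof}

\subsection{The weak limit of the eigenvalues}\label{s:eigenvalues}

\begin{definition}
The estimator of $h_q$ at scale $s$, and its deterministic counterpart, are
\[
\widehat h_q(s)=\frac{\log\lambda_q(W_\nu(s))}{2\log s},\qquad h^E_q(s)=\frac{\log\lambda_q(EW(s))}{2\log s}.
\]
\end{definition}

We can now state and prove the main theorem.

\begin{theorem}[AD, Theorem 4.1]\label{t:main}
Let $n=2$, and assume (OFBM3) and \eqref{e:a}. As $\nu\to\infty$,
\begin{itemize}
\item[(i)] $\widehat h_q(a2^j)\stackrel P\to h_q$ and $h_q^E(a2^j)\to h_q$, for all $q$ and $j$;
\item[(ii)] jointly in $q$ and $j$,
\[
\Big(\Big(2\log(a2^j)\sqrt{K_{a,j}}\,\{\widehat h_q(a2^j)-h^E_q(a2^j)\}\Big)_q\Big)_j\stackrel d\to\mathcal N(0,\mathcal Q\Sigma_B\mathcal Q^*).
\]
\end{itemize}
Here $\mathcal Q=\diag(\mathcal Q_{j_1},\dots,\mathcal Q_{j_m})$ and, writing $B_j=(b_{il})$,
\[
\mathcal Q_j=\begin{pmatrix}
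\dfrac{b_{22}}{\det B_j}&-\dfrac{2b_{12}}{\det B_j}&\dfrac{b_{11}}{\det B_j}-\dfrac1{b_{22}}\\[3mm]
0&0&\dfrac1{b_{22}}
\end{pmatrix}.
\]
\end{theorem}

\begin{proof}
For $\eps\in\bbR$ and $B=(b_{il})\in\mathcal S(2)$, define
\begin{equation}\label{e:T}
T(\eps,B)=P\diag(\eps,1)\,B\diag(\eps,1)P^* .
\end{equation}
The eigenvalues of $T(0,B)=b_{22}\,p_2p_2^*$ are $0$ and $b_{22}$, and $b_{22}>0$ for $B$ near $B_j$. The eigenvalues of a symmetric $2\times2$ matrix are smooth functions of its entries wherever they are distinct, by the quadratic formula. Therefore
\[
g_2(\eps,B)=\log\lambda_2(T(\eps,B)),\qquad g_1(\eps,B)=\log\det(PBP^*)-g_2(\eps,B)
\]
are smooth near $(0,B_j)$. At $\eps=0$,
\[
g_2(0,B)=\log b_{22},\qquad g_1(0,B)=\log\det B-\log b_{22}+\log(\det P)^2,
\]
so $\nabla g_q(0,B_j)$ is the $q$-th row of $\mathcal Q_j$.

Now take $\eps=a^{h_1-h_2}\to0$. The matrix $Pa^JBa^JP^*$ equals $a^{2h_2}T(\eps,B)$ and has determinant $a^{2h_1+2h_2}\det(PBP^*)$. This gives the exact identities
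\[
\log\lambda_q(Pa^JBa^JP^*)=2h_q\log a+g_q(\eps,B),\qquad q=1,2 .
\]
By \eqref{e:factor},
\[
\widehat h_q(a2^j)=\frac{2h_q\log a+g_q(\eps,\widehat B_j)}{2\log(a2^j)},\qquad
h^E_q(a2^j)=\frac{2h_q\log a+g_q(\eps,B_j)}{2\log(a2^j)} .
\]
The terms $g_q$ converge to $g_q(0,B_j)$, in probability and deterministically, respectively. This proves (i). The entries in (ii) are $\sqrt{K_{a,j}}\,\{g_q(\eps,\widehat B_j)-g_q(\eps,B_j)\}$, so (ii) follows from Lemma \ref{l:delta} and \eqref{e:B}.
\end{proof}

\subsection{The weak limit of the eigenvectors}

For $S\in\mathcal S(2)$ with $s_{22}\neq\lambda_1(S)$, put $\vartheta(S)=-s_{12}/(s_{22}-\lambda_1(S))$. Since $(s_{11}-\lambda_1)(s_{22}-\lambda_1)=s_{12}^2$, the vector $(1,\vartheta(S))^*$ is an eigenvector for $\lambda_1(S)$. Define
\[
\widehat\theta(s)=\vartheta(W_\nu(s)),\qquad \theta(s)=\vartheta(EW(s)).
\]

\begin{theorem}[AD, Theorem 4.2]\label{t:vector}
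Under the assumptions of Theorem \ref{t:main}, suppose that $p_{22}\ne0$, and let $\theta=-p_{12}/p_{22}$. Then $\widehat\theta(a2^j)\stackrel P\to\theta$, $\theta(a2^j)\to\theta$, and
\[
a^{h_2-h_1}\sqrt{K_{a,j}}\,\{\widehat\theta(a2^j)-\theta(a2^j)\}\stackrel d\to\mathcal N(0,\mathcal R^*\Sigma_{B,j}\mathcal R),\qquad
\mathcal R^*=\frac{\det P}{p_{22}^2b_{22}}\Big(0,-1,\frac{b_{12}}{b_{22}}\Big),
\]
where $B_j=(b_{il})$ and $\Sigma_{B,j}$ is the diagonal block of $\Sigma_B$ for octave $j$.
\end{theorem}

\begin{proof}
With $T$ as in \eqref{e:T}, we have $\lambda_1(T)=\det T/\lambda_2(T)=O(\eps^2)$ near $(0,B_j)$. Hence
\begin{align}
\vartheta(T(\eps,B))&=-\frac{p_{12}p_{22}b_{22}+\eps(p_{11}p_{22}+p_{12}p_{21})b_{12}+O(\eps^2)}{p_{22}^2b_{22}+2\eps p_{21}p_{22}b_{12}+O(\eps^2)}\label{e:slope}\\
&=\theta-\eps\,\frac{\det P}{p_{22}^2}\,\frac{b_{12}}{b_{22}}+O(\eps^2).\notag
\end{align}
The numerator and denominator are smooth and the latter is nonzero, so this function is smooth near $(0,B_j)$. It therefore equals $\theta+\eps g(\eps,B)$, where $g(\eps,B)=\int_0^1\partial_\eps(\vartheta\circ T)(t\eps,B)\,dt$ is smooth. The expansion shows that $\nabla g(0,B_j)=\mathcal R^*$. As $\vartheta$ is unchanged by positive scalar factors, for $\eps=a^{h_1-h_2}$ we have
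\[
\widehat\theta(a2^j)=\theta+\eps g(\eps,\widehat B_j),\qquad \theta(a2^j)=\theta+\eps g(\eps,B_j).
\]
Lemma \ref{l:delta} and \eqref{e:B} finish the proof.
\end{proof}

\begin{remark}
AD write the slope as $(\lambda_1(S)-s_{11})/s_{12}$, which equals $\vartheta(S)$ when $s_{12}\ne0$. They assume that at least one of $p_{12}$, $b_{12}$ is nonzero (both, for normality). The numerator in \eqref{e:slope} then shows that $s_{12}\neq0$ for $S=EW(a2^j)$ and large $\nu$, and for $S=W_\nu(a2^j)$ with probability tending to one. So Theorem \ref{t:vector} contains their statement.
\end{remark}

\subsection{Higher dimension}

The proof of Theorem \ref{t:main} used the matrix and its determinant. Using minors of all orders gives the limit theorem of Abry and Didier (2018b) for log-eigenvalues, with an explicit covariance. Let $\Delta_q(B)=\det(b_{il})_{i,l\ge q}$ and $\Delta_{n+1}=1$.

\begin{theorem}\label{t:n}
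Theorem \ref{t:main} holds for every $n$, with the $q$-th row of $\mathcal Q_j$ equal to $\nabla\log(\Delta_q/\Delta_{q+1})(B_j)$.
\end{theorem}

\begin{proof}
Fix $q$, and let $M^\wedge$ denote the matrix of minors of order $n-q+1$ of $M$. Then $(M^*)^\wedge=(M^\wedge)^*$, and $(MM')^\wedge=M^\wedge M'^\wedge$ by the Cauchy--Binet formula. Diagonalizing a positive definite $S$ shows that the top eigenvalue of $S^\wedge$ is $\lambda_q(S)\cdots\lambda_n(S)$.

Let $\eta=h_q+\dots+h_n$, and let $e$ be the coordinate vector indexed by $\{q,\dots,n\}$. Any other $n-q+1$ of the $h_i$ have a sum smaller than $\eta$. Hence $(a^J)^\wedge=a^\eta(ee^*+\eps)$, where $\eps$ is a diagonal matrix tending to $0$. Put
\[
T(\eps,B)=P^\wedge(ee^*+\eps)B^\wedge(ee^*+\eps)(P^\wedge)^* .
\]
Then $T(0,B)=\Delta_q(B)ww^*$ with $w=P^\wedge e\neq0$. Its top eigenvalue is positive and simple for $B$ near $B_j$. By the implicit function theorem, the logarithm $G_q(\eps,B)$ of the top eigenvalue of $T(\eps,B)$ is smooth near $(0,B_j)$. Moreover,
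\[
\sum_{i=q}^n\log\lambda_i(Pa^JBa^JP^*)=2\eta\log a+G_q(\eps,B),\qquad G_q(0,B)=\log\Delta_q(B)+\log\|w\|^2 .
\]
Subtract the identity for $q+1$ from the one for $q$, with $G_{n+1}=0$. Then apply Lemma \ref{l:delta} to each $G_q$ and conclude as in Theorem \ref{t:main}.
\end{proof}

\section{Perspectives}\label{s:open}

Section \ref{s:estimation} uses only \eqref{e:factor}, \eqref{e:B} and the positive definiteness of $B_j$. Its proofs thus apply to any model with these properties, Gaussian or not. They do require a fixed dimension and distinct Hurst eigenvalues. We make no claim about repeated Hurst eigenvalues or about the noisy, high-dimensional setting of Abry et al.\ (2024). It would be interesting to know how far the same smoothness argument simplifies that theory.

\appendix

\section{Fixed scales: proofs}\label{s:proofs}

Choose $\delta>0$ so that the eigenvalues of $H$ have real parts in $(\delta,1-\delta)$. The Jordan form gives $\|x^{-H}\|\le C\max\{x^{-\delta},x^{\delta-1}\}$ for $x>0$. Also, (W) and the inequality $|e^{iu}-1-iu|\le u^2/2$ give $|\widehat\psi(x)|\le C\min\{1,x^2\}$. Thus
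\begin{equation}\label{e:fbound}
\|f(x)\|\le C\max\{|x|^{-1-2\delta},|x|^{-3+2\delta}\},\qquad |\widehat\psi(x)|^2\|f(x)\|\le C(1+|x|)^{-1-2\delta}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{p:basic}]
By \eqref{e:fbound}, the integral of the norm of the integrand in \eqref{e:cov} is at most $C(1+|t|)(1+|u|)$, and $B_H$ is mean square continuous. So $D(s,k)$ exists, and Fubini's theorem with $\int\psi=0$ gives (P1). Property (P2) is immediate from \eqref{e:oss}. Finally, by (P1),
\[
ED(s,k)D(s,k)^*=2\int_0^\infty|\widehat\psi(sx)|^2\,x^{-H}\,\Re(AA^*)\,x^{-H^*}\,\frac{dx}x .
\]
This is positive definite, because $\Re(AA^*)$ is, and $|\widehat\psi|$ is even, continuous and not identically zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:bound}]
Take finitely many $c_k\in\bbR^n$, and put $c(x)=\sum_kc_ke^{-ikx}$. By (P1), \eqref{e:fbound}, the periodicity of $c$ and Parseval's identity,
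\begin{align*}
E\Big(\sum_kc_k^*D(1,k)\Big)^2&=\int_\bbR|\widehat\psi(x)|^2c(x)^*f(x)c(x)\,dx\\
&\le C\int_0^{2\pi}\|c(x)\|^2\sum_{l\in\bbZ}(1+|x+2\pi l|)^{-1-2\delta}\,dx\le C\sum_k\|c_k\|^2 .
\end{align*}
By (P2), such a bound holds at each of the $m$ scales $2^j$. Since $(\sum_jX_j)^2\le m\sum_jX_j^2$, it holds for all of them together, that is, $\|\Gamma\|\le C$. Each column of $\Gamma$ then has norm at most $C$. The columns belonging to $D(2^{j'},0)$ give the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fixed}]
We begin with the covariances. Let $r=2^{j'-j}$, so that $K_j=rK_{j'}$. By (P1), $ED(2^j,k)D(2^{j'},k')^*=\Omega_{jj'}(k-rk')$. For centered, jointly Gaussian vectors with $EXY^*=\Omega$, Isserlis' formula reads $\Cov(X^*SX,Y^*S'Y)=2\tr(S\Omega S'\Omega^*)$. The left side of \eqref{e:F} is therefore
\[
\frac2{\sqrt r}\sum_{z\in\bbZ}\frac{N_z}{K_{j'}}\tr\big(S\,\Omega_{jj'}(z)\,S'\,\Omega_{jj'}(z)^*\big),
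\]
where $N_z$ counts the $k'\in\{1,\dots,K_{j'}\}$ with $1\le z+rk'\le rK_{j'}$. Since $K_{j'}-|z|\le N_z\le K_{j'}$, Proposition \ref{p:bound} and dominated convergence give \eqref{e:F}.

For normality, by the Cram\'er--Wold device it is enough to treat $V=\sum_j\tr(S_jZ_{\nu,j})$ with fixed $S_j\in\mathcal S(n)$. We have just shown that $\Var V$ tends to a limit $\sigma^2\geq 0$. Stack the $D(2^j,k)$, $1\le k\le K_j$, into a vector $Y$ with covariance matrix $\Gamma$. Then $V=Y^*MY-EY^*MY$, where $M$ is block diagonal with blocks $S_j/\sqrt{K_j}$. Hence $V$ has the law of $\sum_l\mu_l(\xi_l^2-1)$, where the $\xi_l$ are independent standard normal variables and the $\mu_l$ are the eigenvalues of $\Gamma^{1/2}M\Gamma^{1/2}$. Now $2\sum_l\mu_l^2=\Var V\to\sigma^2$, and $\max_l|\mu_l|\le\|\Gamma\|\|M\|\to0$ by Proposition \ref{p:bound}. So $\sum_l|\mu_l|^3\to0$ and, for each real $t$,
\[
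Ee^{itV}=\prod_l\frac{e^{-it\mu_l}}{\sqrt{1-2it\mu_l}}=\exp\Big\{-t^2\sum_l\mu_l^2+O\Big(\sum_l|\mu_l|^3\Big)\Big\}\to e^{-t^2\sigma^2/2}.\qedhere
\]
\end{proof}

\section{Discrete observations}\label{s:discrete}

Suppose that $\psi$ and a bounded scaling function $\varphi$ are real, compactly supported, and come from an orthonormal multiresolution analysis. Put $a_\varphi=\int\varphi$. We use two standard facts (Mallat (1999), Chapter 7; Stoev et al.\ (2002)). First, $a_\varphi\sum_{l\in\bbZ}\varphi(t-l)=1$ almost everywhere. Second, the pyramidal algorithm started from $\{a_\varphi B_H(l)\}_{l\in\bbZ}$ returns, at each dyadic scale $s\geq 2$, the normalized coefficients
\[
\widetilde D(s,k)=\int_\bbR\psi(t)X(s(t+k))\,dt,\qquad X(t)=a_\varphi\sum_{l\in\bbZ}B_H(l)\varphi(t-l).
\]
The next result is the discrete time theorem of AD (Appendix C), without the restriction $h_q\ne1/2$. As in the proof given there, log-eigenvalues are divided by $2\log(a2^j)$.

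\begin{theorem}
If in addition $\nu/a^{1+2h_1}\to0$, then Theorems \ref{t:main}, \ref{t:vector} and \ref{t:n} remain true when the estimators are computed from $\widetilde D$. The centerings and limits are unchanged.
\end{theorem}

\begin{proof}
For almost every $t$, we have $X(t)-B_H(t)=a_\varphi\sum_l\{B_H(l)-B_H(t)\}\varphi(t-l)$. This sum has a bounded number of nonzero terms, each an increment over a bounded lag with a bounded weight. So its $L^2$ norm is bounded in $t$, and $\|\widetilde D(s,k)-D(s,k)\|_{L^2}\le C$ for all $s$ and $k$.

Put $U_k=a^{-J}P^{-1}D(a2^j,k)$, so that $\widehat B_j$ is the average of the $U_kU_k^*$. Define $\widetilde U_k$ and $\widetilde B_j$ likewise from $\widetilde D$. Then $E\|U_k\|^2=\tr B_j$ and $\|\widetilde U_k-U_k\|_{L^2}\le Ca^{-h_1}$. By the Cauchy--Schwarz inequality,
\[
\sqrt{K_{a,j}}\;E\|\widetilde B_j-\widehat B_j\|\le C\sqrt{\nu/a}\;a^{-h_1}\to0 .
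\]
Hence \eqref{e:B} holds with $\widetilde B_j$ in place of $\widehat B_j$. The first identity in \eqref{e:factor} holds for the discretized quantities by definition, so the proofs in Section \ref{s:estimation} apply as they stand.
\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=1pt}
\item Abry, P., Boniece, B. C., Didier, G. and Wendt, H. (2024), `On high-dimensional wavelet eigenanalysis', \emph{Annals of Applied Probability} 34(6), 5287--5350.
\item Abry, P. and Didier, G. (2018a), `Wavelet estimation for operator fractional Brownian motion', \emph{Bernoulli} 24(2), 895--928. arXiv:1501.06094.
\item Abry, P. and Didier, G. (2018b), `Wavelet eigenvalue regression for $n$-variate operator fractional Brownian motion', \emph{Journal of Multivariate Analysis} 168, 75--104. arXiv:1708.03359.
\item Bardet, J.-M. (2000), `Testing for the presence of self-similarity of Gaussian time series having stationary increments', \emph{Journal of Time Series Analysis} 21(5), 497--515.
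\item Didier, G. and Pipiras, V. (2011), `Integral representations and properties of operator fractional Brownian motions', \emph{Bernoulli} 17(1), 1--33.
\item Istas, J. and Lang, G. (1997), `Quadratic variations and estimation of the local H\"older index of a Gaussian process', \emph{Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques} 33(4), 407--436.
\item Lucas, C.-G., Didier, G., Wendt, H. and Abry, P. (2023), `Multivariate selfsimilarity: multiscale eigen-structures for selfsimilarity parameter estimation', arXiv:2311.03247.
\item Mallat, S. (1999), \emph{A Wavelet Tour of Signal Processing}, Academic Press.
\item Moulines, E., Roueff, F. and Taqqu, M. S. (2007), `On the spectral density of the wavelet coefficients of long-memory time series with application to the log-regression estimation of the memory parameter', \emph{Journal of Time Series Analysis} 28, 155--187.
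\item Moulines, E., Roueff, F. and Taqqu, M. S. (2008), `A wavelet Whittle estimator of the memory parameter of a nonstationary Gaussian time series', \emph{Annals of Statistics} 36(4), 1925--1956.
\item Raghunathan, M. S. (1979), `A proof of Oseledec's multiplicative ergodic theorem', \emph{Israel Journal of Mathematics} 32, 356--362.
\item Stewart, G. W. and Zhang, G. (1991), `Eigenvalues of graded matrices and the condition numbers of a multiple eigenvalue', \emph{Numerische Mathematik} 58, 703--712.
\item Stoev, S., Pipiras, V. and Taqqu, M. S. (2002), `Estimation of the self-similarity parameter in linear fractional stable motion', \emph{Signal Processing} 82, 1873--1901.
\item Usevich, K. and Barthelm\'e, S. (2024), `Computing asymptotic eigenvectors and eigenvalues of perturbed symmetric matrices', arXiv:2407.17047.
\item van der Vaart, A. W. (1998), \emph{Asymptotic Statistics}, Cambridge University Press.
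\end{list}

\end{document}
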